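\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[top=35mm, bottom=35mm, left=32mm, right=32mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uA}{\overline{A}}
\newcommand{\uD}{\overline{D}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Almost automorphy, regularity and finite orbit segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short elementary proofs of the two main theorems of
Garc\'{\i}a-Ramos, J\"ager and Ye on minimal systems. The first says that a mean
equicontinuous system is almost automorphic exactly when it is frequently
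stable. The second says that a system is diam-mean equicontinuous exactly when it
is a regular extension of its maximal equicontinuous factor. The hard direction
of each follows from one estimate, obtained by following a single finite orbit
segment. A separate short argument recovers the theorem of Xu and Hu, which
removes mean equicontinuity from the first result.
\end{abstract}
\maketitle

\section{Introduction}

By the Halmos--von Neumann Theorem \cite{HV}, an ergodic system with discrete
spectrum is measurably a group rotation. Its minimal topological models can be
much more complicated, and they are usually compared by asking how close the map
$\pi$ onto the maximal equicontinuous factor comes to being injective. Li, Tu and
Ye \cite{LTY} and Downarowicz and Glasner \cite{DG} showed that $\pi$ is a
measurable isomorphism precisely for the \emph{mean equicontinuous} systems,
which go back to Fomin \cite{F}. Garc\'{\i}a-Ramos, J\"ager and Ye
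\cite[Theorems 3.6 and 4.12]{GJY} added two further levels. For minimal systems
one has:

\medskip
diam-mean equicontinuous ($\Leftrightarrow$ $\pi$ regular)

$\Rightarrow$ mean equicontinuous and frequently stable ($\Leftrightarrow$ $\pi$ isomorphic and almost 1-1)

$\Rightarrow$ mean equicontinuous ($\Leftrightarrow$ $\pi$ isomorphic).
\medskip

The difficulty in both theorems of \cite{GJY} is to show that large fibres of
$\pi$ force the iterates of every open set to be large. In \cite{GJY} this is
done with the isomorphism theorem of \cite{LTY,DG}, the Jankov--von Neumann
selection theorem and a uniform estimate on measures. This gives the first
theorem, from which the second is derived using Birkhoff's Ergodic Theorem. Xu
and Hu \cite{XH} found another proof of the characterization by frequent
stability, valid without mean equicontinuity. It combines an ergodic measure on
the hyperspace, Lindenstrauss' pointwise ergodic theorem and the description of
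sensitive sets due to Huang, Lu and Ye \cite{HLY}. Multivariate versions are due
to Haupt \cite{Hp} and to Haupt, J\"ager and Liu \cite{HJL}. Hauser \cite{Hs}
developed a theory of the mean diameter and used it to prove the second theorem
for amenable group actions, without minimality and without passing through
frequent stability.

Our aim is to simplify the proofs in the setting of \cite{GJY}, that is, for
minimal continuous maps. We do not treat the more general settings of
\cite{Hp,HJL,Hs}. The idea is the following. In a minimal system, a long orbit
segment is a \emph{finite} set all of whose iterates are $\eta$-dense. Given an
open set $U$, move those points of the segment which lie over $\pi(U)$ into $U$,
each within its own fibre. Under mean equicontinuity these finitely many changes
are negligible outside a set of times of density zero. At all other times $n$,
the set $T^nU$ therefore comes close to every point of a whole fibre
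(Proposition~\ref{key}).

Both theorems follow in a few lines (Theorems~\ref{thmA} and~\ref{thmB}). Their
proofs use no measure on the system itself, no hyperspace, no regionally proximal
relation and no almost everywhere ergodic theorem. The first uses no measure at
all. Apart from Proposition~\ref{key} and the way it is applied, the ingredients
are known. We prove each of them, assuming only the textbook facts recalled in
Section~2.

\medskip
Section 2 fixes notation. Section 3 contains the key estimate and the theorem on
almost automorphy, and Section 4 the theorem on regularity. In Section 5, which
is not needed for these two theorems, we give a short proof of the result of Xu
and Hu.

\section{Preliminaries}

\subsection{Averages and densities}
For a bounded real sequence $(a_n)_{n\in\Z_+}$ put
\[
\uA(a_n)=\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}a_n,
\qquad
A^*(a_n)=\limsup_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}a_n .
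\]
Both are monotone, subadditive and unchanged by a shift of the sequence, and
$\uA\le A^*$. A set $F\subset\Z_+$ has \textbf{upper density}
$\uD(F)=\uA(1_F(n))$ and \textbf{upper Banach density} $A^*(1_F(n))$. If
$a_n\ge0$ and $\uA(a_n)=0$, then $\uD\{n:a_n\ge\eta\}=0$ for every $\eta>0$.

\subsection{Topological dynamics}
From now on $X$ is a compact metric space and $T:X\to X$ is continuous and
\textbf{minimal}, meaning that every forward orbit is dense. All metrics are
denoted by $d$, and $B_\delta(x)$ is an open ball. The map $T$ need not be
invertible, but it is onto. By compactness, for every non-empty open $U\subset X$
there is $L$ with
\begin{equation}\label{cover}
X=\bigcup_{k=0}^{L}T^{-k}U .
\end{equation}

Let $\pi:(X,T)\to(Y,S)$ be the map onto the \textbf{maximal equicontinuous
factor}. Thus $(Y,S)$ is equicontinuous, and every factor map from $(X,T)$ onto an
equicontinuous system factors through $\pi$. The system $(Y,S)$ is minimal, so
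\eqref{cover} holds for it as well. Its metric can and will be chosen so that $S$
is a bijective isometry. It has a unique invariant probability measure $\nu$, and
the ergodic averages of any $g\in C(Y)$ converge uniformly to $\int g\,d\nu$. See
\cite{A,W} for these facts. Since $T$ is onto and $S$ is injective,
\begin{equation}\label{fibres}
T^n\pi^{-1}(y)=\pi^{-1}(S^ny)\qquad(y\in Y,\ n\in\Z_+).
\end{equation}

\subsection{Fibre diameters}
For $y\in Y$ and $r\ge0$ let
\[
h(y)=\diam\pi^{-1}(y),\qquad h_r(y)=\diam\{x\in X:d(\pi x,y)\le r\}.
\]
The map $\pi$ is \textbf{almost 1-1}, and $(X,T)$ is \textbf{almost automorphic},
if $\{h=0\}$ is residual. The map $\pi$ is \textbf{regular} if $\nu\{h=0\}=1$.

If $(r_j,y_j)\to(r,y)$, then pairs of points realizing $h_{r_j}(y_j)$ accumulate
only at pairs in $\{x:d(\pi x,y)\le r\}$. Hence $h_r(y)$ is upper semicontinuous
in $(r,y)$. In particular $h=h_0$ and all $h_r$ are upper semicontinuous, and
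$h_r\downarrow h$ as $r\downarrow0$. Finally, since $\pi$ is uniformly continuous
and $S$ is an isometry, for every $r>0$ there is $\delta>0$ such that
\begin{equation}\label{upper}
\diam T^nB_\delta(x)\le h_r(S^n\pi x)\qquad(x\in X,\ n\in\Z_+).
\end{equation}
As in \cite{GJY}, this bound is the source of the easy direction of each theorem.

\section{Almost automorphy of mean equicontinuous systems}

The goal of this section is a converse to \eqref{upper} and its first
application. We recall the two notions involved.

\begin{defn}
The system $(X,T)$ is \textbf{mean equicontinuous} if the Besicovitch
pseudometric $\rho_b(x,x')=\uA\big(d(T^nx,T^nx')\big)$ is continuous on
$X\times X$. (By compactness, this means that $\rho_b(x,x')\to0$ as
$d(x,x')\to0$.) A point $x$ is \textbf{frequently stable} if each $\ep>0$ admits
a $\delta>0$ with
\[
\uD\{n\in\Z_+:\diam T^nB_\delta(x)>\ep\}<1 .
\]
\end{defn}

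The next three lemmas are known. For the first, with $\rho=\rho_b$, see
\cite{LTY,G,FGL}. The second is classical (cf.\ \cite[Lemma 3.5]{GJY}), and the
third is in \cite{DG}.

\begin{lem}\label{pseudo}
Let $\rho$ be a continuous pseudometric on $X$ with $\rho(Tx,Tx')=\rho(x,x')$ for
all $x,x'$. Then $\rho(x,x')=0$ whenever $\pi x=\pi x'$. In particular, this holds
for $\rho_b$ if $(X,T)$ is mean equicontinuous.
\end{lem}

\begin{proof}
Identifying points at $\rho$-distance zero gives a compact metric space on which
$T$ induces an isometry. This is an equicontinuous factor, so the quotient map
factors through $\pi$.
\end{proof}

\begin{lem}\label{interior}
If $U\subset X$ is open and non-empty, then $\pi(U)$ has non-empty interior.
\end{lem}

\begin{proof}
Take a compact $K\subset U$ with non-empty interior. By \eqref{cover}, finitely
many of the closed sets $S^{-k}\pi(K)$ cover $Y$. One of them has non-empty
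interior, and $S$ is a homeomorphism.
\end{proof}

\begin{lem}\label{inf}
If $\inf h=0$, then $\pi$ is almost 1-1.
\end{lem}

\begin{proof}
Let $\ep>0$, let $V\subset Y$ be open and non-empty, and choose $L$ with
$Y=\bigcup_{k=0}^LS^{-k}V$. If $h(y)$ is small enough, then \eqref{fibres} and the
uniform continuity of $T,\dots,T^L$ give $h(S^ky)<\ep$ for $0\le k\le L$. One of
these points $S^ky$ is in $V$. So the open set $\{h<\ep\}$ is dense, and
$\{h=0\}=\bigcap_{j\geq1}\{h<1/j\}$ is residual.
\end{proof}

We come to the key estimate.

\begin{prop}\label{key}
Suppose that $(X,T)$ is minimal and mean equicontinuous. Let $U\subset X$, let $y$
be an interior point of $\pi(U)$ and let $\ep>0$. Then
\[
h(S^ny)\le\diam T^nU+\ep
\]
for all $n$ outside a set of density zero.
\end{prop}

\begin{proof}
Choose $r>0$ with $B_r(y)\subset\pi(U)$, and $0<\eta\le\ep/4$ such that
$d(x,x')<\eta$ implies $d(\pi x,\pi x')<r$. Applying \eqref{cover} to finitely
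many $\eta/2$-balls covering $X$, we find $L$ such that every orbit segment
$\{x,Tx,\dots,T^Lx\}$ meets every $\eta$-ball. Fix one such segment $F$. Then
\emph{$T^nF$ meets every $\eta$-ball, for every $n$}.

Let $E=\{e\in F:\pi e\in\pi(U)\}$, and for $e\in E$ pick $u_e\in U$ with
$\pi u_e=\pi e$. Lemma~\ref{pseudo} gives $\rho_b(e,u_e)=0$. As $E$ is finite, all
$n$ outside a set of density zero satisfy
\[
d(T^ne,T^nu_e)<\eta\qquad\text{for every }e\in E .
\]
Fix such an $n$ and any $z\in\pi^{-1}(S^ny)$. Take $e\in F$ with $d(T^ne,z)<\eta$.
Because $S$ is an isometry,
\[
d(\pi e,y)=d(\pi T^ne,\pi z)<r .
\]
Hence $e\in E$, and so $d(z,T^nu_e)<2\eta$. Thus the whole fibre $\pi^{-1}(S^ny)$
lies within $2\eta$ of $T^nU$, and its diameter is at most $\diam T^nU+4\eta$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.6]{GJY}}]\label{thmA}
For a minimal mean equicontinuous system $(X,T)$, the conditions below are
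equivalent.
\begin{itemize}
\item[(i)] $\pi$ is almost 1-1.
\item[(ii)] All points of $X$ are frequently stable.
\item[(iii)] Some point of $X$ is frequently stable.
\item[(iv)] Some fibre of $\pi$ is finite.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (ii) implies (iii) and (i) implies (iv).

\smallskip
(i)$\Rightarrow$(ii). Let $x\in X$ and $\ep>0$. Since $h$ vanishes somewhere, the
open set $V=\{h_r<\ep\}$ is non-empty for some $r>0$. Take $\delta$ as in
\eqref{upper}. Then $\diam T^nB_\delta(x)<\ep$ whenever $S^n\pi x\in V$. By
\eqref{cover} these times have bounded gaps, so their complement has upper
density less than $1$.

\smallskip
(iii)$\Rightarrow$(i). Given $\ep>0$, there is a ball $U$ with
$\uD\{n:\diam T^nU>\ep\}<1$. By Lemma~\ref{interior} we may pick $y$ in the
interior of $\pi(U)$. Some $n$ lies neither in $\{n:\diam T^nU>\ep\}$ nor in the
exceptional set of Proposition~\ref{key}, and then $h(S^ny)\le2\ep$. So
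$\inf h=0$, and Lemma~\ref{inf} applies.

\smallskip
(iv)$\Rightarrow$(i). If $\pi^{-1}(y)$ is finite, then \eqref{fibres} and
Lemma~\ref{pseudo} give
\[
\uA\big(h(S^ny)\big)\le\sum_{x,x'\in\pi^{-1}(y)}\rho_b(x,x')=0 .
\]
Again $\inf h=0$.
\end{proof}

\begin{rem}
In \cite{GJY}, condition (iv) is that $\pi$ be almost finite to one. That
condition follows from (i) and implies our (iv), so it is covered by the theorem.
\end{rem}

\section{Diam-mean equicontinuity and regularity}

We now average the two bounds, \eqref{upper} and Proposition~\ref{key}. The first
notion below was introduced in \cite{G}, the second in \cite{GJY}.

\begin{defn}
The system $(X,T)$ is \textbf{diam-mean equicontinuous} if for all $x\in X$ and
$\ep>0$ there is $\delta>0$ with $\uA\big(\diam T^nB_\delta(x)\big)<\ep$. It is
\textbf{Banach diam-mean equicontinuous} if the same holds with $A^*$ in place
of~$\uA$.
\end{defn}

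\begin{prop}\label{easy}
If $\pi$ is regular, then $(X,T)$ is Banach diam-mean equicontinuous.
\end{prop}

\begin{proof}
Let $r>0$ and take $\delta$ as in \eqref{upper}. For every continuous $g\ge h_r$
and every $x\in X$, uniform convergence of ergodic averages gives
\[
A^*\big(\diam T^nB_\delta(x)\big)\le A^*\big(g(S^n\pi x)\big)=\int g\,d\nu .
\]
Being bounded and upper semicontinuous, $h_r$ is a decreasing limit of such
functions $g$. So the left side is at most $\int h_r\,d\nu$, which tends to
$\int h\,d\nu=0$ as $r\downarrow0$.
\end{proof}

\begin{prop}\label{hard}
If $(X,T)$ is diam-mean equicontinuous, then $\pi$ is regular.
\end{prop}

\begin{proof}
For $x'\in B_\delta(x)$ we have $\rho_b(x,x')\le\uA(\diam T^nB_\delta(x))$, so
$(X,T)$ is mean equicontinuous. Let $U$ be any ball. Since $h$ is bounded,
Proposition~\ref{key} shows that
\[
\uA\big(h(S^ny)\big)\le\uA\big(\diam T^nU\big)
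\]
for all $y$ in the interior of $\pi(U)$. By Lemma~\ref{interior} every orbit
enters this interior, and the left side is constant along orbits. So the
inequality holds for all $y\in Y$. The right side can be made arbitrarily small,
hence $\frac1N\sum_{n<N}h\circ S^n\to0$ everywhere. Each of these averages has
integral $\int h\,d\nu$, and dominated convergence gives $\int h\,d\nu=0$.
\end{proof}

Since $\uA\le A^*$, Propositions~\ref{easy} and~\ref{hard} prove the second
theorem.

\begin{thm}[{\cite[Theorem 4.12]{GJY}}]\label{thmB}
For a minimal system $(X,T)$, the conditions below are equivalent.
\begin{enumerate}
\item $(X,T)$ is diam-mean equicontinuous.
\item $(X,T)$ is Banach diam-mean equicontinuous.
\item $\pi$ is regular.
\end{enumerate}
\end{thm}

\section{The theorem of Xu and Hu}

Our proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thmA} did not use mean
equicontinuity. Xu and Hu showed that (iii)$\Rightarrow$(i) does not need it
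either, answering a question from \cite{GJY}. This too follows from
Lemmas~\ref{pseudo} and~\ref{inf}, with a different pseudometric. The measure
$\lambda$ and the covering argument below are taken from \cite{XH}. The
pseudometric is an instance of a construction of McMahon \cite{M} (see also
\cite[Chapter 9]{A}). It replaces both the pointwise ergodic theorem and the
theorem of \cite{HLY}.

\begin{thm}[\cite{XH}]
A minimal system with a frequently stable point is almost automorphic.
\end{thm}

\begin{proof}
Let $\ep>0$. By Lemma~\ref{inf} it suffices to find a fibre of diameter at most
$\ep$. Let $K_0$ be the closure of a ball for which $\{n:\diam T^nK_0\le\ep\}$ has
positive upper Banach density. Let $\mathcal O$ be the closure of
$\{T^nK_0:n\in\Z_+\}$ in the Hausdorff metric. It is compact, and $\hat TK=T(K)$
is a continuous map on it. Take a weak$^*$ limit point $\lambda$ of the empirical
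measures of $K_0$ along intervals realizing the density. Then $\lambda$ is
$\hat T$-invariant, and the closed set
$\mathcal A=\{K\in\mathcal O:\diam K\le\ep\}$ has $\lambda(\mathcal A)>0$.

For $x\in X$ consider the closed set $\mathcal N_x=\{K\in\mathcal O:x\in K\}$. If
$x_j\to x$, then any $K$ containing infinitely many $x_j$ contains $x$. By Fatou's
Lemma,
\begin{equation}\label{fatou}
\lambda(\mathcal N_{x_j}\setminus\mathcal N_x)\to0 .
\end{equation}
So $x\mapsto\lambda(\mathcal N_x)$ is upper semicontinuous. It is non-decreasing
along orbits, because $\mathcal N_x\subset\hat T^{-1}\mathcal N_{Tx}$. By
minimality it is therefore constant. It follows that
$\mathcal N_x=\hat T^{-1}\mathcal N_{Tx}$ up to a null set, and that
\[
\rho(x,x'):=\lambda(\mathcal N_x\triangle\mathcal N_{x'})
=2\lambda(\mathcal N_{x'}\setminus\mathcal N_x).
\]
Thus the pseudometric $\rho$ is $T$-invariant, and it is continuous by
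\eqref{fatou}. By Lemma~\ref{pseudo}, $\mathcal N_x$ and $\mathcal N_{x'}$ agree
up to a null set whenever $\pi x=\pi x'$.

Choose $L$ with $X=\bigcup_{k=0}^LT^{-k}K_0$, and fix $x\in X$. Given $n$, write
$x=T^nw$. Then $T^kw\in K_0$ for some $k\le L$, so $T^kx\in T^nK_0$. Hence the
closed set $\bigcup_{k=0}^L\mathcal N_{T^kx}$ contains the orbit of $K_0$ and
equals $\mathcal O$. In particular $\lambda(\mathcal A\cap\mathcal N_z)>0$ for
some $z\in X$. For any $z',z''\in\pi^{-1}(\pi z)$, the set
$\mathcal A\cap\mathcal N_{z'}\cap\mathcal N_{z''}$ then has positive measure. So
$z'$ and $z''$ lie in a common set of diameter at most $\ep$, and
$h(\pi z)\le\ep$.
\end{proof}

\end{document}
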